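# Forward-convex limits and local convexity in $L^0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardaras and Žitković characterized the sequences of nonnegative random variables whose forward convex combinations have only one possible limit, assuming that the sequence itself converges in probability. We remove this assumption. A finite $f$ is the only such limit if and only if the sequence converges to $f$ weakly in $L^1(Q)$ for some equivalent probability $Q$. We also extend their theorem from closed convex hulls of convergent sequences to all closed convex subsets of $L^0_+$. In particular, a closed bounded convex subset of $L^0_+$ is locally convex if and only if it is uniformly integrable under an equivalent probability. This answers a question of Kardaras. Together with a separable counterexample, it settles every case of question (Q1′) of Gao, Leung and Xanthos.

## 1. Introduction

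### 1.1. Notation

Let $(\Omega,\mathcal F,P)$ be any probability space. The space $L^0$ of real random variables carries the metric $d(x,y)=E[|x-y|\wedge1]$ of convergence in probability, and $L^0_+$ is its positive cone. We write $L^1=L^1(P)$ and use the convention $0\cdot\infty=0$. A set $V\subset L^0$ is *bounded* if $\sup_{v\in V}P(|v|>M)\to0$ as $M\to\infty$.

A sequence of *forward convex combinations* (an *FCC*) of $(f_n)$ is a sequence $(h_n)$ with $h_n\in\operatorname{conv}\{f_k:k\ge n\}$. For $(f_n)\subset L^0_+$, let
$$\mathcal C=\{g:\Omega\to[0,\infty]\ :\ \text{some FCC of }(f_n)\text{ converges to }g\text{ a.s.}\}.$$
Subsequences and FCCs of an FCC are again FCCs. In particular, limits in probability give the same set $\mathcal C$.

Let $K\subset L^0$ be convex and let $x\in K$.

- $K$ is *locally convex at $x$* if $x$ has a base of convex neighbourhoods in the relative $L^0$-topology. It is *locally convex* if this holds at every point.
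- $K$ is *locally convex-solid at $x$* if every neighbourhood of $0$ in $L^0$ contains a convex solid set $W$ such that $(x+W)\cap K$ is a relative neighbourhood of $x$. Here *solid* means that $|v|\le|w|$ and $w\in W$ imply $v\in W$.

The second property, introduced in [GLX], implies the first.

### 1.2. Previously known results

**Kardaras and Žitković [KZ].** Suppose that $f_n,f\in L^0_+$ and
$$f_n\to f\quad\text{in probability.}\tag{CONV}$$
Then $\mathcal C=\{f\}$ if and only if every FCC converges to $f$ in probability, and this holds if and only if $f_n\to f$ in $L^1(Q)$ for some $Q\sim P$. These conditions are also equivalent to local convexity of the closed convex hull of $(f_n)$. Whether or not they hold, $f$ is the least element of $\mathcal C$. For $f=0$, the first two equivalences do not need (CONV). For $f\neq0$, an example in [KZ] shows that they can fail without it, and no substitute is given.

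**Kardaras [K, Section 3].** Let $K\subset L^0_+$ be convex and bounded, and assume that $0\le y\le x\in K$ implies $y\in K$. Then the following are equivalent:

- (α) $K$ is locally convex;
- (β) the $L^0$- and $L^1(Q)$-topologies agree on $K$ for some $Q\sim P$;
- (γ) $K$ is uniformly integrable under some $Q\sim P$.

Kardaras asked whether (α)⇔(β) holds without the solidity assumption. He also asked whether all three conditions are equivalent when solidity is replaced by closedness.

**Gao, Leung and Xanthos [GLX, Theorems 1.3–1.7].** These are the strongest earlier results I know of. For convex $L^1$-bounded sets $K$ they prove the following.

- (β)⇔(γ) if $K$ is closed in $L^0$.
- (β) holds if and only if $K$ is *uniformly* locally convex-solid, meaning that $W$ above can be chosen independently of $x$.
- (α)⇔(β) if $K$ is the convex hull of countably many nonnegative variables.
- (α)⇒(β) fails for a compact set of signed variables. It also fails for a set of nonnegative variables that is neither closed nor separable.

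Their question (Q1′) asks whether (α)⇒(β) holds for convex norm-bounded $K\subset L^1_+$ when $K$ is closed in $L^0$, or separable, or both. They leave it open even for compact $K$.

### 1.3. New results

The first theorem removes (CONV) from the theorem of [KZ] and also allows infinite limits.

**Theorem A.** *Let $(f_n)$ be any sequence in $L^0_+$, and let $f$ be a $[0,\infty]$-valued random variable. The following are equivalent.*

*(a) $\mathcal C=\{f\}$.*

*(b) There is $Q\sim P$ such that all $f_n$ belong to $L^1(Q)$ and $E_Q[f_n1_B]\to E_Q[f1_B]$ for every $B\in\mathcal F$.*

*If $f$ is finite, they are also equivalent to:*

*(c) There is $Q\sim P$ such that $f_n,f\in L^1(Q)$ and $f_n\to f$ weakly in $L^1(Q)$.*

*Under (c), the $L^0$-closed convex hull of $(f_n)$ equals*
$$\Big\{f+\sum_n\alpha_n(f_n-f):\ \alpha_n\ge0,\ \sum_n\alpha_n\le1\Big\}.$$
*It is weakly compact in $L^1(Q)$, and the $L^0$- and $L^1(Q)$-topologies agree on it.*

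Under (CONV), weak convergence in $L^1(Q)$ is the same as norm convergence. This is also true for nonnegative sequences with weak limit $0$. So both cases treated in [KZ] follow from Theorem A.

Theorem A rests on an exact description of the extreme expectations over $\mathcal C$.

**Theorem B.** *For every sequence $(f_n)$ in $L^0_+$,*
$$\min_{g\in\mathcal C}E[g]=\sup_{M>0}\ \liminf_nE[f_n\wedge M],\tag{1}$$
$$\sup_{g\in\mathcal C}E[g]=\min_{(A_m)}\ \sup_m\ \limsup_nE[f_n1_{A_m}].\tag{2}$$
*The minimum in (2) is over increasing sequences of events with $P(A_m)\to1$.*

Under (CONV), formula (1) applied to $(f_n1_B)$ gives $E[g1_B]\ge E[f1_B]$ for all $g\in\mathcal C$ and $B\in\mathcal F$. This is the minimality statement of [KZ].

The main theorem concerns closed convex sets. It assumes neither solidity nor separability, and its first part does not assume boundedness.

**Theorem C.** *Let $K$ be a nonempty convex set that is either closed in $L^0$ or a norm-closed subset of $L^1$. The following are equivalent.*

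*(i) $K$ is locally convex-solid at each of its points.*

*(ii) For every $\varepsilon>0$ there is an event $A$ with $P(A^c)\le\varepsilon$ such that $x\mapsto x1_A$ is a continuous map from $(K,d)$ into $L^1$.*

*If $K\subset L^0_+$, they are equivalent to:*

*(iii) $K$ is locally convex.*

*If $\operatorname{conv}\{|x|:x\in K\}$ is bounded, then (i) and (ii) are equivalent to:*

*(iv) For some $Q\sim P$, the set $K$ is bounded in $L^1(Q)$ and the $L^0$- and $L^1(Q)$-topologies agree on $K$.*

*If $\operatorname{conv}\{|x|:x\in K\}$ is bounded and $K$ is closed in $L^0$, they are also equivalent to:*

*(v) $K$ is uniformly integrable under some $Q\sim P$.*

For $K\subset L^0_+$, the boundedness hypothesis just says that $K$ is bounded. Thus (α), (β) and (γ) are equivalent for every closed bounded convex $K\subset L^0_+$. This answers Kardaras's question on closed sets and the closed cases of (Q1′). In particular, a compact convex subset of $L^0_+$ is locally convex if and only if it is norm compact in $L^1(Q)$ for some $Q\sim P$. For closed sets of signed variables, Theorem C shows that the uniformity in the criterion of [GLX] is automatic.

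The remaining case of (Q1′) has a negative answer.

**Theorem D.** *On an interval with normalized Lebesgue measure there is an $L^0$-compact, $L^1$-bounded set $\Gamma\subset L^1_+$ such that $\operatorname{conv}\Gamma$ satisfies (α) but not (β). The same is true of the set of all countable convex combinations of elements of $\Gamma$. Both sets are separable.*

So closedness cannot be dropped from Theorem C. Known examples show that the other hypotheses are needed too:

- positivity for (iii), by [GLX, Theorem 1.5];
- boundedness for (iv), by the example of $L^0_+$ over a purely atomic space with infinitely many atoms [K];
- $L^0$-closedness for (v), by the example $\{x\ge0:E[x]=1\}$ over a nonatomic space [K].

The difficulty in Theorem C is that local convexity supplies a suitable event $A$ only for one point of $K$ at a time. We show that the size of the discontinuity of $x\mapsto x1_A$ is a *concave* function of the point. A minimax argument then handles all points of a weakly compact convex set at once. A capacity argument passes from weakly compact sets to $K$.

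## 2. Tools

We use the following standard results.

- **Delbaen–Schachermayer [DS, Lemma A1.1].** Every sequence in $L^0_+$ has an FCC converging a.s. to a $[0,\infty]$-valued variable. In particular, $\mathcal C\neq\emptyset$.
- **Dunford–Pettis and Kadec–Pełczyński** (see [AK, Theorem 5.2.9]). A norm-bounded subset of $L^1$ is relatively weakly compact if and only if it is uniformly integrable. If it is not, it contains a sequence $(x_k)$ such that $\|\sum a_kx_k\|_1\ge c\sum|a_k|$ for some $c>0$ and all finite real sequences $(a_k)$.
- **Komlós [Ko].** Every norm-bounded sequence in $L^1$ has a subsequence whose Cesàro means converge a.s. to an integrable variable.

The first lemma is a form of Fan's minimax theorem [F]. We include the proof because we need to allow infinite values.

**Lemma 2.1.** *Let $S$ be a nonempty compact convex subset of a topological vector space, and let $a\in\mathbb R$. Let $\Phi$ be a family of concave upper semicontinuous functions $S\to(-\infty,\infty]$. Suppose that for each $x\in S$ some $\varphi\in\Phi$ has $\varphi(x)<a$. Then some finite convex combination of members of $\Phi$ is at most $a$ on all of $S$.*

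*Proof.* Finitely many open sets $\{\varphi_1<a\},\dots,\{\varphi_m<a\}$ cover $S$. The set
$$G=\{r\in\mathbb R^m:\text{there is }x\in S\text{ with }r_i\le\varphi_i(x)\text{ for all }i\}$$
is nonempty, convex and disjoint from $(a,\infty)^m$. So there is $\lambda\ne0$ with $\lambda\cdot r\le\lambda\cdot r'$ for all $r\in G$ and $r'\in(a,\infty)^m$.

Necessarily $\lambda\ge0$, and we normalize so that $\sum\lambda_i=1$. Then $\lambda\cdot r\le a$ on $G$. For $x\in S$, take $r_i=\varphi_i(x)\wedge M$ and let $M\to\infty$. ∎

For $\gamma>0$ put
$$\mathcal Z_\gamma=\{Z\in L^\infty:\ 0\le Z\le1,\ E[1-Z]\le\gamma\}.$$
This set is convex and weak\* compact. The next lemma is a familiar argument from Maurey–Nikishin factorization.

**Lemma 2.2.** *Let $V\subset L^0_+$ be convex and let $0\le a<b$. Suppose that for each $v\in V$ there is $Z\in\mathcal Z_\gamma$ with $E[Zv]\le a$. Then there is a single $Z\in\mathcal Z_\gamma$ with $E[Zv]\le b$ for all $v\in V$.*

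*Proof.* Suppose not. Then for each $Z\in\mathcal Z_\gamma$ there are $v\in V$ and $M>0$ with $-E[Z(v\wedge M)]<-b$. The left side is affine and weak\* continuous in $Z$. Lemma 2.1 gives $v_i\in V$, numbers $M_i$ and convex weights $\lambda_i$ such that
$$E\Big[Z\sum_i\lambda_iv_i\Big]\ge\sum_i\lambda_iE[Z(v_i\wedge M_i)]\ge b\qquad\text{for all }Z\in\mathcal Z_\gamma.$$
This contradicts the hypothesis for $v=\sum\lambda_iv_i$. ∎

As in [KZ] and [GLX, Section 2], we pass from large events to equivalent measures by a weighted sum. Given events $A_m$ with $P(A_m)\to1$ and numbers $b_m\in[0,\infty)$, define
$$\frac{dQ}{dP}=\sum_mq_m1_{A_m},\qquad q_m=\frac{\kappa\,2^{-m}}{1+b_m},\tag{3}$$
where $\kappa$ is the normalizing constant. Then $Q\sim P$ and $\sum q_mb_m<\infty$.

## 3. Sequences

### Proof of Theorem B

**Formula (1).** Let $\ell$ be its right side. Suppose that an FCC $(h_n)$ converges a.s. to $g$. By concavity,
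$$E[h_n\wedge M]\ge\inf_{k\ge n}E[f_k\wedge M].$$
Letting $n\to\infty$ and then $M\to\infty$ gives $E[g]\ge\ell$.

It remains to find $g\in\mathcal C$ with $E[g]\le\ell$ when $\ell<\infty$. Choose $n_1<n_2<\cdots$ such that $u_k=f_{n_k}\wedge2^k$ satisfies $E[u_k]\le\ell+1/k$. Then $P(u_k\ne f_{n_k})\le(\ell+1)2^{-k}$. So almost surely $u_k=f_{n_k}$ for all large $k$.

Some FCC of $(u_k)$ converges a.s. to a variable $g$, and $E[g]\le\ell$ by Fatou's lemma. The same convex combinations of $(f_{n_k})$ also converge to $g$. Hence $g\in\mathcal C$.

**Formula (2).** Let $s=\sup_{g\in\mathcal C}E[g]$. For $g\in\mathcal C$ and any event $A$, Fatou's lemma gives $E[g1_A]\le\limsup_nE[f_n1_A]$. Hence
$$s\le\sup_m\limsup_nE[f_n1_{A_m}]$$
for every admissible sequence $(A_m)$. We must find one for which the reverse inequality holds, and we may assume $s<\infty$.

Fix $\gamma>0$ and put $V_N=\operatorname{conv}\{f_n:n\ge N\}$. We claim that for some $N$, every $h\in V_N$ admits $Z\in\mathcal Z_\gamma$ with $E[Zh]\le s+\gamma$.

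Otherwise there are $h_N\in V_N$ such that
$$E[Zh_N]>s+\gamma\qquad\text{for all }Z\in\mathcal Z_\gamma\text{ and all }N.$$
This property passes to convex combinations, so we may assume $h_N\to g\in\mathcal C$ a.s. Since $E[g]\le s$, the limit is finite. By Egorov's theorem the convergence is uniform on an event $A$ with $P(A^c)\le\gamma$. Then $1_A\in\mathcal Z_\gamma$ and $E[h_N1_A]\to E[g1_A]\le s$. This contradiction proves the claim.

Apply the claim and Lemma 2.2 with $\gamma=4^{-k}$. We obtain $Z_k\in\mathcal Z_{4^{-k}}$ with
$$\limsup_nE[Z_kf_n]\le s+2\cdot4^{-k}.$$
By Markov's inequality, $P(Z_k<1-2^{-k})\le2^{-k}$. So the events $A_m=\bigcap_{k\ge m}\{Z_k\ge1-2^{-k}\}$ increase and satisfy $P(A_m)\to1$. For every $k\ge m$,
$$\limsup_nE[f_n1_{A_m}]\le\frac{s+2\cdot4^{-k}}{1-2^{-k}}.$$
Let $k\to\infty$. ∎

### Proof of Theorem A

Condition (a) is unchanged by an equivalent change of measure. Countably many finite variables $u_n\ge0$ can always be made integrable by such a change, with a bounded density. Indeed, the Borel–Cantelli lemma gives $c_n>0$ with $\sum c_nu_n<\infty$ a.s., and we take a density proportional to $(1+\sum c_nu_n)^{-1}$.

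Next, (a) implies
$$\liminf_nE_R[f_n1_B]\ge E_R[f1_B]\qquad(R\sim P,\ B\in\mathcal F).\tag{4}$$
To see this, take a subsequence realizing the lower limit, and then an a.s. convergent FCC of that subsequence. Its limit is $f$, and Fatou's lemma applies.

**(a)⇒(c) for finite $f$.** We may assume that $f$ and all $f_n$ are $P$-integrable. By (2), there are increasing events $A_m$ with $P(A_m)\to1$ and $\limsup_nE[f_n1_{A_m}]\le E[f]$.

Let $B\subset A_m$ and $k\ge m$. By (4),
$$\limsup_nE[f_n1_B]\le\limsup_nE[f_n1_{A_k}]-\liminf_nE[f_n1_{A_k\setminus B}]\le E[f]-E[f1_{A_k\setminus B}].$$
The right side tends to $E[f1_B]$ as $k\to\infty$. Together with (4), this gives $E[f_n1_B]\to E[f1_B]$ for all events $B\subset A_m$.

Define $Q$ by (3) with $b_m=\sup_nE[f_n1_{A_m}]<\infty$. Then $\sup_nE_Q[f_n]<\infty$. For any event $B$, dominated convergence for series gives
$$E_Q[f_n1_B]=\sum_mq_mE[f_n1_{B\cap A_m}]\longrightarrow\sum_mq_mE[f1_{B\cap A_m}]=E_Q[f1_B].$$
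Since simple functions are dense in $L^\infty$, (c) follows. The implication (c)⇒(b) is immediate.

**(a)⇒(b) in general.** Let $F=\{f<\infty\}$. Every FCC of $(f_n)$ has a further FCC converging a.s. to $f$. So the limit set of $(f_n1_F)$ is $\{f1_F\}$. By the finite case, $f_n1_F\to f1_F$ weakly in $L^1(Q)$ for some $Q\sim P$.

A further equivalent change of measure with bounded density preserves this convergence and makes all $f_n$ integrable. This proves (b) for events $B$ with $P(B\setminus F)=0$. For any other event, $E_Q[f1_B]=\infty$ and (4) gives the required convergence.

**(b)⇒(a).** Let an FCC $(h_n)$ converge a.s. to $g$. By (b), $E_Q[h_n1_B]\to E_Q[f1_B]$ for every event $B$. Fatou's lemma gives $E_Q[g1_B]\le E_Q[f1_B]$ for every $B$, so $g\le f$.

For $B_M=\{\sup_nh_n\le M\}$, bounded convergence gives $E_Q[f1_{B_M}]=E_Q[g1_{B_M}]\le M$. So $f=g$ on $B_M$. The union of the $B_M$ is $\{g<\infty\}$ up to a null set. On its complement, $f=g$ follows from $g\le f$. Since $\mathcal C\ne\emptyset$, (a) holds.

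**The closed convex hull.** Assume (c). The set $\Delta=\{\alpha\in[0,1]^{\mathbb N}:\sum\alpha_n\le1\}$ is compact in the product topology. Put $T\alpha=f+\sum\alpha_n(f_n-f)$. This series converges absolutely in $L^1(Q)$.

For $\xi\in L^\infty$ we have $E_Q[\xi(f_n-f)]\to0$. So $\sum\alpha_nE_Q[\xi(f_n-f)]$ converges uniformly on $\Delta$, and $T$ is continuous into the weak topology. Hence $T\Delta$ is convex, weakly compact and uniformly $Q$-integrable. By Vitali's theorem, $T\Delta$ is closed in $L^0$, and the $L^0$- and $L^1(Q)$-topologies agree on it.

The set $T\Delta$ contains every $f_n$. Conversely, each $T\alpha$ is a limit of convex combinations of $f$ and the $f_n$, and $f\in\mathcal C$ lies in the closed convex hull of $(f_n)$. So $T\Delta$ equals that hull. ∎

## 4. From single points to the whole set

Throughout this section, $K\subset L^0$ is nonempty and convex. For $Z\in L^\infty_+$, $x\in K$ and $\delta>0$, define
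$$\omega_Z(x,\delta)=\sup\{E[Z|y-x|]:\ y\in K,\ d(x,y)<\delta\},\qquad\omega_Z(x)=\inf_{\delta>0}\omega_Z(x,\delta).$$
These quantities lie in $[0,\infty]$. For fixed $x$, the map $Z\mapsto\omega_Z(x)$ is increasing, subadditive and positively homogeneous.

There is always a sequence $y_n\in K$ with $y_n\to x$ in probability and $E[Z|y_n-x|]\to\omega_Z(x)$. We say that such a sequence *realizes* $\omega_Z(x)$.

**Lemma 4.1.** *The function $\omega_Z$ is concave and upper semicontinuous on $(K,d)$.*

*Proof.* We use the $L^1$ case of the Brezis–Lieb identity [BL]. If $w\in L^0$, $v_n\to0$ in probability and $E[Z|v_n|]\to\ell\in[0,\infty]$, then
$$E[Z|w+v_n|]\to E[Z|w|]+\ell.\tag{5}$$
When $E[Z|w|]=\infty$, this follows from Fatou's lemma. Otherwise it follows from dominated convergence, because $|w+v_n|-|v_n|$ tends to $|w|$ in probability and has absolute value at most $|w|$.

*Upper semicontinuity.* Let $x,x'\in K$ with $d(x,x')<\delta$, and let $(y_n)$ realize $\omega_Z(x')$. For large $n$ we have $d(x,y_n)<\delta$. By (5),
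$$\omega_Z(x,\delta)\ge\lim_nE[Z|y_n-x|]=E[Z|x'-x|]+\omega_Z(x')\ge\omega_Z(x').$$
So if $\omega_Z(x)<a$, then $\omega_Z<a$ on a neighbourhood of $x$.

*Concavity.* Let $x=sx'+tx''$ with $x',x''\in K$, $s,t>0$ and $s+t=1$. Let $(y'_k)$ and $(y''_n)$ realize $\omega_Z(x')$ and $\omega_Z(x'')$. Fix $\delta>0$. For all large $k$ and $n$, the point $sy'_k+ty''_n\in K$ is within $\delta$ of $x$. Therefore
$$\omega_Z(x,\delta)\ge E\big[Z\,|s(y'_k-x')+t(y''_n-x'')|\big].$$
Let $n\to\infty$ with $k$ fixed. By (5),
$$\omega_Z(x,\delta)\ge sE[Z|y'_k-x'|]+t\,\omega_Z(x'').$$
Now let $k\to\infty$ and then $\delta\to0$. ∎

Call a set $S\subset K$ **regular** if for all $\gamma,\eta>0$ there is $Z\in\mathcal Z_\gamma$ with $\omega_Z\le\eta$ on $S$. The function $\omega_Z$ is always computed in $K$, not in $S$.

**Lemma 4.2.** *Let $S\subset K$ be nonempty and regular, and let $\varepsilon>0$. Then there is an event $A$ with $P(A^c)\le\varepsilon$ such that $\omega_{1_A}=0$ on $S$ and $x1_A\in L^1$ for all $x\in K$.*

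*Proof.* For $k\ge1$ choose $Z_k\in\mathcal Z_{\varepsilon2^{-k-2}}$ with $\omega_{Z_k}\le1/k$ on $S$. Fix $x_0\in S$ and $M$ with $P(|x_0|>M)\le\varepsilon/2$. Put
$$A=\{|x_0|\le M\}\cap\bigcap_{k\ge1}\{Z_k\ge1/2\}.$$
Markov's inequality gives $P(A^c)\le\varepsilon$. Since $1_A\le2Z_k$ for every $k$, we have $\omega_{1_A}=0$ on $S$.

Let $x\in K$. The points $x_0+t(x-x_0)\in K$ tend to $x_0$ as $t\downarrow0$. Since $\omega_{1_A}(x_0)=0$, we get $tE[|x-x_0|1_A]\le1$ for small $t>0$. Hence $x1_A\in L^1$. ∎

The next lemma is the one-point case, which is essentially known from [KZ] and [GLX]. The way positivity is used comes from those papers.

**Lemma 4.3.** *Let $x\in K$. Suppose either that $K$ is locally convex-solid at $x$, or that $K\subset L^0_+$ and $K$ is locally convex at $x$. Then $\{x\}$ is regular.*

*Proof.* Let $V_\delta=\operatorname{conv}\{|y-x|:y\in K,\ d(x,y)<\delta\}$. We first show that
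$$\sup_{v\in V_\delta}d(v,0)\to0\qquad(\delta\to0).\tag{6}$$
In the first case, each convex solid set $W$ from the definition contains $V_\delta$ for small $\delta$. This gives (6).

In the second case, write $v=\sum\lambda_i|y_i-x|\in V_\delta$ as
$$v=\Big(\sum_i\lambda_iy_i-x\Big)+2\sum_i\lambda_i(x-y_i)^+.$$
By local convexity, the first term tends to $0$ in probability as $\delta\to0$, uniformly over all such representations. Since $y_i\ge0$, we have $(x-y_i)^+/(1+x)\le|x-y_i|\wedge1$. Hence
$$E\Big[(1+x)^{-1}\sum_i\lambda_i(x-y_i)^+\Big]\le\delta.$$
So the second term also tends to $0$ in probability uniformly, and (6) follows.

Given $\gamma,\eta>0$, use (6) to choose $\delta$ with $P(v>\eta/2)\le\gamma$ for all $v\in V_\delta$. For each such $v$, the variable $Z=1_{\{v\le\eta/2\}}$ lies in $\mathcal Z_\gamma$ and satisfies $E[Zv]\le\eta/2$. Lemma 2.2 gives a single $Z\in\mathcal Z_\gamma$ with $\omega_Z(x,\delta)\le\eta$. ∎

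For $\eta>0$ and $S\subset K$, define
$$c_\eta(S)=\inf\{E[1-Z]:\ 0\le Z\le1,\ \omega_Z\le\eta\text{ on }S\}.$$
The choice $Z=0$ is always allowed. The set function $c_\eta$ is increasing, and $c_\eta(\emptyset)=0$. A set $S$ is regular exactly when $c_\eta(S)=0$ for all $\eta>0$.

**Lemma 4.4.** *If $S_1\subset S_2\subset\cdots\subset K$, then $c_\eta(\bigcup_nS_n)=\sup_nc_\eta(S_n)$.*

*Proof.* Let $b>\sup_nc_\eta(S_n)$. Choose $Z_n\in\mathcal Z_b$ with $\omega_{Z_n}\le\eta$ on $S_n$. Every FCC of $(Z_n)$ has these same properties, because the sets increase and $\omega_Z$ is sublinear in $Z$. So we may assume that $Z_n\to Z$ a.s. Then $E[1-Z]\le b$.

Put $Y_m=\inf_{n\ge m}Z_n$. For every $n\ge m$ we have $\omega_{Y_m}\le\omega_{Z_n}\le\eta$ on $S_n$. Thus $\omega_{Y_m}\le\eta$ on $\bigcup_nS_n$. Since $Y_m\uparrow Z$,
$$c_\eta\Big(\bigcup_nS_n\Big)\le\lim_mE[1-Y_m]\le b.$$
The opposite inequality follows from monotonicity. ∎

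We can now prove the key step. The nested selection in Step 2 is modelled on the proof of Choquet's capacitability theorem.

**Proposition 4.5.** *Suppose that $K$ is closed in $L^0$, or is a norm-closed subset of $L^1$. If every singleton in $K$ is regular, then $K$ is regular.*

*Proof.* **Step 1: a locally convex space containing $K$.** For a countable measurable partition $(B_i)$ of $\Omega$, consider the Fréchet space
$$X=\{x\in L^0:x1_{B_i}\in L^1\text{ for all }i\}=\prod_iL^1(B_i).$$
We can choose the partition so that $K$ is a closed subset of $X$.

If $K$ is norm closed in $L^1$, take $B_1=\Omega$ and all other $B_i$ empty. If $K$ is closed in $L^0$, apply Lemma 4.2 to a singleton with $\varepsilon=1/i$ for each $i$. Make the resulting events disjoint and add the remaining null set to $B_1$. Then $K\subset X$, and $K$ is closed in $X$ because convergence in $X$ implies convergence in probability.

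The weak topology of $X$ is the product of the weak topologies of its factors. By the theorems of Dunford–Pettis and Tychonoff, a subset of $X$ is relatively weakly compact if it is uniformly integrable on each $B_i$.

By Lemma 4.1, each set $\{x\in K:\omega_Z(x)\ge a\}$ is convex and closed in $X$, and hence weakly closed. So $\omega_Z$ is weakly upper semicontinuous on $K$.

**Step 2: reduction to a weakly compact set.** Suppose that $K$ is not regular. Then $c_\eta(K)>\gamma$ for some $\gamma,\eta>0$. Put
$$H(j,M)=\{x\in X:\ E[(|x|-M)^+1_{B_1\cup\dots\cup B_j}]\le1/j\}.$$
These sets are closed and convex. For fixed $j$ they increase to $X$ as $M\to\infty$.

Let $S_0=K$. By Lemma 4.4 we can choose integers $M_j$ successively so that
$$S_j=S_{j-1}\cap H(j,M_j)\quad\text{satisfies}\quad c_\eta(S_j)>\gamma.\tag{7}$$
Each $S_j$ is nonempty, convex and weakly closed. The intersection $S=\bigcap_jS_j$ is uniformly integrable on each $B_i$, so it is convex and weakly compact. Moreover,
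$$\text{every sequence with }x_j\in S_j\text{ for all }j\text{ has a weak cluster point in }S.\tag{8}$$
Indeed, $E[(|x_j|-M_k)^+1_{B_i}]\le1/k$ whenever $j\ge k\ge i$, and the finitely many terms with $j<k$ are integrable on $B_i$. So $(x_j)$ is uniformly integrable on each $B_i$ and has a weak cluster point. That point lies in every $S_k$, which proves (8). In particular, $S\neq\emptyset$.

**Step 3: minimax.** For each $x\in S$, regularity of $\{x\}$ gives $Z\in\mathcal Z_\gamma$ with $\omega_Z(x)<\eta/2$. Apply Lemma 2.1 to $S$ with its weak topology. We obtain $Z_1,\dots,Z_m\in\mathcal Z_\gamma$ and convex weights $\lambda_i$ such that $Z=\sum\lambda_iZ_i\in\mathcal Z_\gamma$ satisfies
$$\omega_Z\le\sum_i\lambda_i\omega_{Z_i}\le\eta/2\quad\text{on }S.$$
On the other hand, (7) shows that for each $j$ there is $x_j\in S_j$ with $\omega_Z(x_j)>\eta$. By (8) and weak upper semicontinuity, some $x\in S$ has $\omega_Z(x)\ge\eta$. This is a contradiction. ∎

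## 5. Proof of Theorem C

**(i)⇒(ii), and (iii)⇒(ii) when $K\subset L^0_+$.** Every singleton is regular by Lemma 4.3. So $K$ is regular by Proposition 4.5. Lemma 4.2 gives an event $A$ with $P(A^c)\le\varepsilon$ such that $x1_A\in L^1$ and $\omega_{1_A}(x)=0$ for all $x\in K$. This is (ii).

**(ii)⇒(i)⇒(iii).** Given $\varepsilon>0$, take $A$ as in (ii) and put
$$W=\{w\in L^0:E[|w|1_A]\le\varepsilon\}.\tag{9}$$
This set is convex and solid, and $d(w,0)\le2\varepsilon$ for $w\in W$. For each $x\in K$, continuity of $y\mapsto y1_A$ at $x$ shows that $(x+W)\cap K$ is a relative neighbourhood of $x$. So (i) holds. The implication (i)⇒(iii) is immediate.

For the rest of the proof, assume that $V=\operatorname{conv}\{|x|:x\in K\}$ is bounded.

**(ii)⇒(iv).** Given $\gamma>0$, choose $a>0$ with $P(v>a)\le\gamma$ for all $v\in V$. The variables $1_{\{v\le a\}}$ verify the hypothesis of Lemma 2.2. So there is $Z\in\mathcal Z_\gamma$ with $\sup_{x\in K}E[Z|x|]\le a+1$. Thus $K$ is $L^1$-bounded on $\{Z\ge1/2\}$, an event of probability at least $1-2\gamma$.

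Intersect such events with those given by (ii). We obtain events $A_m$ with $P(A_m)\to1$ such that
$$b_m=\sup_{x\in K}E[|x|1_{A_m}]<\infty$$
and $x\mapsto x1_{A_m}$ is continuous from $(K,d)$ into $L^1$.

Define $Q$ by (3). Then $K$ is bounded in $L^1(Q)$. If $x_n\to x$ in $(K,d)$, dominated convergence for series gives
$$E_Q|x_n-x|=\sum_mq_mE[|x_n-x|1_{A_m}]\to0.$$
Conversely, convergence in $L^1(Q)$ always implies convergence in probability.

**(iv)⇒(ii).** Take $A=\{dQ/dP\ge r\}$ with $r>0$ small.

**(v)⇒(iv).** This is Vitali's theorem.

**(iv)⇒(v) when $K$ is closed in $L^0$.** This implication is [GLX, Theorem 1.3], and we repeat their short argument. Suppose that $K$ is not uniformly $Q$-integrable. Then it contains a sequence $(x_k)$ with
$$\Big\|\sum a_kx_k\Big\|_{L^1(Q)}\ge c\sum|a_k|$$
for some $c>0$ and all finite real sequences $(a_k)$. By Komlós's theorem we may assume that the Cesàro means $s_n\in K$ converge a.s. Their limit lies in $K$, so they converge in $L^1(Q)$ by (iv). But the displayed inequality gives $\|s_{2n}-s_n\|_{L^1(Q)}\ge c$ for all $n$, a contradiction. ∎

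## 6. Proof of Theorem D

Let $\Omega=[-1,2]$ with normalized Lebesgue measure. For $t\in[0,1]$ and $0<r\le1$, put
$$f_{t,0}=1_{[-t,0]},\qquad f_{t,r}=1_{[-t,0]}+\frac1r\,1_{(t,t+r]}.$$
The map $(t,r)\mapsto f_{t,r}$ is continuous from $[0,1]^2$ into $L^0$. So its image $\Gamma$ is compact. Also $E[f_{t,r}]\le1$.

Let $K$ be the set of countable convex combinations of elements of $\Gamma$. It is convex, bounded in $L^1_+$ and separable. Properties (α) and (β) pass to convex subsets. It therefore suffices to show that $\operatorname{conv}\Gamma$ fails (β) and that $K$ satisfies (α).

**Failure of (β).** Suppose that (β) holds on $\operatorname{conv}\Gamma$ for some $Q\sim P$. Let $D$ be the Lebesgue density of $Q$, so that $D>0$ a.e. Since $f_{t,r}\to f_{t,0}$ in probability as $r\downarrow0$, we get
$$\frac1r\int_t^{t+r}D(u)\,du=E_Q|f_{t,r}-f_{t,0}|\to0\qquad\text{for every }t\in[0,1].$$
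This contradicts Lebesgue's differentiation theorem.

**Local convexity of $K$.** For $x=\sum_ja_jf_{t_j,r_j}\in K$, let $\mu_x=\sum_ja_j\delta_{t_j}$. Then
$$x(-u)=\mu_x([u,1])\qquad\text{for a.e. }u\in(0,1).$$
So $\mu_x$ depends only on $x$. If $y_n\to x$ in $(K,d)$, the distribution functions of $\mu_{y_n}$ converge to that of $\mu_x$ in $L^1(0,1)$. Hence $\mu_{y_n}\to\mu_x$ weakly.

Fix $x$ as above and $\varepsilon\in(0,1)$. Choose $\rho_j>0$ with $\sum\rho_j\le\varepsilon$, and put
$$A=\Omega\setminus\bigcup_j(t_j-\rho_j,\,t_j+\rho_j),\qquad U_J=\bigcup_{j\le J}\Big(t_j-\frac{\rho_j}2,\,t_j+\frac{\rho_j}2\Big),\qquad M_J=\max_{j\le J}\frac2{\rho_j}.$$
Then $P(A^c)\le\varepsilon$.

If $t\in U_J$ and $(t,t+r]$ meets $A$, then $r>\rho_j/2$ for some $j\le J$. So $f_{t,r}\le M_J$ on $A$ whenever $t\in U_J$. Splitting a convex combination according to whether $t\in U_J$, we obtain
$$E[(y-M_J)^+1_A]\le\mu_y(U_J^c)\qquad(y\in K).$$
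Now let $y_n\to x$ in $(K,d)$. Since $U_J^c$ is closed, the portmanteau theorem gives
$$\limsup_nE[(y_n-M_J)^+1_A]\le\mu_x(U_J^c)\le\sum_{j>J}a_j.$$
The right side tends to $0$ as $J\to\infty$. So $(y_n1_A)$ is uniformly integrable, and $y_n1_A\to x1_A$ in $L^1$.

Thus $y\mapsto y1_A$ is continuous at $x$. With $W$ as in (9), the set $(x+W)\cap K$ is a convex relative neighbourhood of $x$ lying within distance $2\varepsilon$ of $x$. Since $x$ and $\varepsilon$ were arbitrary, $K$ is locally convex. ∎
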